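\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Ps}{{\sf P}}
\newcommand{\Qs}{{\sf Q}}
\newcommand{\Es}{{\sf E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Yt}{\tilde{Y}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1.}}

\begin{document}
\title{Zero-Rate Reliability of the Gaussian Channel with Coded Noisy Feedback at Every Feedback SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The additive white Gaussian noise channel is studied when the receiver can send coded feedback over an independent Gaussian channel and both terminals have peak energy constraints. With forward signal-to-noise ratio $P$ and feedback signal-to-noise ratio $F$, the zero-rate error exponent is shown to be
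$\min\{P/2,\;P/4+F/2\}$ for all $P$ and $F$.
Thus the exponent grows linearly from Shannon's no-feedback value to Pinsker's noise-free feedback value, and it reaches the latter exactly when the feedback link is 3~dB weaker than the forward link. The proof has two main parts. A nested coding scheme lets the receiver act as if it knew a distribution on what the sender has heard. A minimax argument then gives forward signals for which every loss of distance is paid for by noise energy in the feedback link.
\end{abstract}

\section{Introduction and Main Results}

A message $W$, uniform on $[1:M]:=\{1,\ldots,M\}$, is to be sent over the forward channel
\[
Y_i=X_i+Z_i .
\]
The receiver can reply over the backward channel
\[
\Yt_i=U_i+\tilde Z_i .
\]
All noise samples are $\mathrm N(0,1)$ and are independent of each other and of $W$. An $(M,n)$ code consists of encoding functions $x_i(w,\tilde y^{i-1})$ and feedback functions $u_i(y^i)$, $i\in[1:n]$, together with a decoding function $\hat w(y^n)$. For every message, the \emph{peak energy constraints}
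\begin{equation}
\sum_{i=1}^n X_i^2\le nP,\qquad \sum_{i=1}^n U_i^2\le nF \label{peak}
\end{equation}
must hold with probability one. Let $P_e^*(M,n)$ be the infimum of the average error probability over such codes, and let
\[
E_M(F)=\limsup_{n\to\infty}-\frac1n\ln P_e^*(M,n),\qquad
E(R,F)=\limsup_{n\to\infty}-\frac1n\ln P_e^*(\lceil e^{nR}\rceil,n).
\]

The two extreme cases are classical. Without feedback, Shannon~\cite{Shannon} found the exponent $E_M(0)=MP/(4(M-1))$, which tends to $P/4$. With noise-free feedback the exponent is $P/2$ for every $M$, by the results of Pinsker~\cite{Pinsker} and of Shepp, Wolf, Wyner, and Ziv~\cite{SWWZ}.

Much of the work between these extremes concerns \emph{passive} feedback, where the sender sees $Y_i$ in Gaussian noise of variance $\alpha$. Xiang and Kim~\cite{XK}, whose paper is the starting point of this one, showed that passive feedback improves the exponent for $M\ge3$ when $\alpha<1/4$. They asked what the optimal scheme is and whether a sufficiently noisy link becomes useless. Burnashev and Yamamoto obtained an improvement at zero rate for every finite $\alpha$~\cite{BY12}, and later the lower bound $(1-\alpha)P/3$~\cite{BY14}.

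\emph{Coded} (or active) feedback was studied under an expected forward energy constraint by Kim, Lapidoth, and Weissman~\cite{KLW} and by Ben-Yishai and Shayevitz~\cite{BS}. The converse in~\cite{KLW} implies
\[
E(R,F)\le E(R,0)+2\sqrt{F(F+1)}
\]
in our setting. The closest earlier work is that of Palacio-Baus and Devroye~\cite{PD}, who considered exactly the constraints~\eqref{peak}. As $M\to\infty$, their scheme achieves $\min\{2P/7,F/4\}$, which exceeds the no-feedback exponent only if $F>P$. These bounds do not meet at any $F>0$.

How much reliability does a feedback link of a given quality provide? How good must it be to match a perfect link? The following theorem answers both questions at zero rate.

\begin{theorem}\label{thm:zero}
For all $P>0$ and $F\ge0$,
\[
\lim_{R\downarrow0}E(R,F)=\lim_{M\to\infty}E_M(F)
=E^*:=\min\Bigl\{\frac P2,\;\frac P4+\frac F2\Bigr\}.
\]
Moreover, $-\frac1n\ln P_e^*(M_n,n)\to E^*$ whenever $M_n\to\infty$ and $\ln M_n=o(n)$.
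\end{theorem}

Maximizing over the division of a common power budget gives the following.

\begin{corollary}
If $P+F=S$ is fixed, the zero-rate exponent is largest when the receiver is given $F=S/3$. It then equals $S/3$, compared with $S/4$ without feedback.
\end{corollary}

For a fixed number of messages we have the following bounds.

\begin{theorem}\label{thm:fixed}
For all $M\ge2$,
\[
\min\Bigl\{\frac P2,\;\frac{MP}{4(M-1)}+\frac{M-2}{M-1}\cdot\frac F2\Bigr\}
\le E_M(F)\le
\min\Bigl\{\frac P2,\;\frac{MP}{4(M-1)}+\frac F2\Bigr\}.
\]
\end{theorem}

\begin{corollary}
$E_M(F)=P/2$ for every $M$ if and only if $F\ge P/2$. Also, $E_M(F)>E_M(0)$ for every $M\ge3$ and $F>0$.
\end{corollary}

Both lower bounds come from a statement about arbitrary noise. By a \emph{protocol} we mean a fixed finite schedule of transmissions in the two directions, with deterministic rules for what is sent. The \emph{noise energy} of a run is the sum of the squares of all its noise samples, in both directions.

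\begin{theorem}\label{thm:det}
For every $M\ge2$ and $\delta>0$, there is a protocol with forward energy $1$ and backward energy $1/2$ after which the receiver can compute scores $S_1,\ldots,S_M\ge0$ with the following properties, for every message and every noise sequence:
\begin{enumerate}
\item[(a)] the score of the transmitted message is at most the noise energy;
\item[(b)] $S_w+S_{w'}\ge2(1-\delta)$ for all $w\ne w'$.
\end{enumerate}
\end{theorem}

Hence all $M$ messages can be protected almost as well as two antipodal signals, even though the noise may be divided between the links in any way.

Several tools in the proof are borrowed. Steering a feedback code by weights on the candidate messages goes back to Berlekamp~\cite{Berlekamp}. We update the weights by the rule of Freund and Schapire~\cite{FS}, and the feedback signals by Zinkevich's online gradient descent~\cite{Zinkevich}. One step is an energy increment argument of the kind used in regularity lemmas. The converse replaces the feedback by independent noise, as in~\cite{KLW}.

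Section~II describes the coding scheme and reduces all lower bounds to a proposition on signal design. Section~III proves that proposition, and Section~IV discusses what remains open. The upper bounds are proved in the Appendix. We write $(\cdot)_+$ for the positive part. Positive parts of vectors and inequalities between vectors are taken coordinatewise.

\section{Nested Noisy Feedback Coding Scheme}

\subsection{Background}
If $x_a$ are unit vectors and $c$ is a probability mass function (pmf) on their indices, then for every $y$,
\begin{equation}
\sum_a c(a)\|y-x_a\|^2\ge 1-\Bigl\|\sum_a c(a)x_a\Bigr\|^2. \label{var}
\end{equation}
Suppose first that the feedback is noise-free. Given weights on the messages, none larger than $1/2$, the receiver can ask for unit signals with weighted mean zero. By~\eqref{var}, the weighted average of the squared distances is then at least $1$. The next lemma turns guarantees on weighted averages into a guarantee on a minimum.

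\begin{lemma}\label{lem:hedge}
For every finite set $\Zc$ and $\eps>0$, there are an integer $N$, a finite set $\Nc(\Zc)$ of pmfs on $\Zc$, and a deterministic rule that chooses $r_j\in\Nc(\Zc)$ from $\ell_1,\ldots,\ell_{j-1}$, such that for all $\ell_1,\ldots,\ell_N\in[0,6]^{\Zc}$,
\[
\min_{z\in\Zc}\frac1N\sum_{j=1}^N\ell_j(z)\ge\frac1N\sum_{j=1}^N\sum_{z}r_j(z)\ell_j(z)-\eps .
\]
\end{lemma}

Indeed, the exponential weights rule~\cite{FS} satisfies this inequality with error $O(\sqrt{\ln|\Zc|/N})$, and its pmfs can be rounded to a fine grid.

With noisy feedback, the sender's signal depends on what it has heard, which the receiver does not know. We therefore apply Lemma~\ref{lem:hedge} again after each feedback transmission, now to the possible observations of the sender. This puts weights on the sender's possible states, and later feedback may depend on those weights.

\subsection{Nested Noisy Feedback Coding Scheme}
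Fix a positive integer $T$ and $\eps>0$, and let $K=T^2$. There are $K$ feedback \emph{steps} $l=0,\ldots,K-1$. They are grouped into $T$ \emph{stages} $t=0,\ldots,T-1$, where stage $t$ consists of the steps $tT\le l<(t+1)T$.

We define finite sets $\Ac_l$ of \emph{states} and finite sets $\Cc_l$ of pmfs on $\Ac_l$, called \emph{profiles}. Let $\Ac_0=[1:M]$, and let $\mathcal P$ be the set of unordered pairs of distinct messages. The set $\Cc_0$ consists of the pmfs
\begin{equation}
p(w)=\frac12\sum_{w'\ne w}r(\{w,w'\}),\qquad r\in\Nc(\mathcal P). \label{p0}
\end{equation}
Note that $p(w)\le1/2$. For a step $l$ of stage $t$, let $\mathcal H_t$ be a Euclidean space with orthonormal basis $\{e_c: c\in\Cc_{tT}\}$, and let $\Zc_l$ be a finite $\eps$-net contained in its unit ball. Put $\Ac_{l+1}=\Ac_l\times\Zc_l$, and let $\Cc_{l+1}$ consist of all pmfs
\begin{equation}
c'(a,z)=c(a)r_a(z),\qquad c\in\Cc_l,\quad r_a\in\Nc(\Zc_l)\text{ for each }a. \label{child}
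\end{equation}
A state is thus a message followed by records $z_0,z_1,\ldots$. The \emph{ancestors} of a state are its initial segments, and the ancestors of a profile are its corresponding marginals. We write $\Es_c$ for expectation over a state $A$ with pmf $c$.

The scheme uses the signals given by the following proposition, which is proved in Section~III.

\begin{proposition}\label{prop}
There are unit vectors $b_l(c)\in\mathcal H_t$, for each step $l$ of each stage $t$ and each $c\in\Cc_l$, and unit vectors $x_a\in\mathbb R^{|\Ac_K|}$, $a\in\Ac_K$, such that every $f\in\Cc_K$ satisfies
\begin{equation}
\|\Es_f\, x_A\|^2\le\frac1{2K}\sum_{l=0}^{K-1}\Es_f\|z_l-b_l\|^2+\frac6{\sqrt T}. \label{main}
\end{equation}
Here $z_l$ is the record of $A$ at step $l$, and $b_l$ is evaluated at the ancestor of $f$ in $\Cc_l$.
\end{proposition}

To run a protocol \emph{at scale} $\theta>0$, multiply its channel inputs by $\sqrt\theta$ and divide its channel outputs by $\sqrt\theta$. All energies are then multiplied by $\theta$.

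\head{Encoding}
We define protocols $\Pi_K,\Pi_{K-1},\ldots,\Pi_0$. In $\Pi_l$, the sender starts with a state $a\in\Ac_l$ and the receiver starts with a profile $c\in\Cc_l$. The receiver ends with a score $S_a\in[0,\,4+2(K-l)/K]$ for every $a\in\Ac_l$.

In $\Pi_K$, the sender transmits $x_a$.

In $\Pi_l$ with $l<K$, the receiver first transmits $b_l(c)/\sqrt{2K}$. The sender multiplies its observation by $\sqrt{2K}$, projects it onto the unit ball, and records a nearest point $z\in\Zc_l$. The terminals then run $\Pi_{l+1}$ a total of $N$ times at scale $1/N$, where $N$ is given by Lemma~\ref{lem:hedge} for $\Zc_l$. The sender starts each of these runs in the same state $(a,z)$. The receiver starts run $j$ with the profile $c^{(j)}(a,z)=c(a)r_{a,j}(z)$ and obtains scores $S^{(j)}_{(a,z)}$. For each $a$ separately, it chooses $r_{a,j}$ by Lemma~\ref{lem:hedge} with
\[
\ell_{a,j}(z)=\frac{(\|z-b_l(c)\|-\eps)_+^2}{2K}+S^{(j)}_{(a,z)} .
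\]
By induction, $\Pi_l$ has forward energy $1$ and backward energy $(K-l)/(2K)$.

The complete protocol runs $\Pi_0$ a total of $N$ times at scale $1/N$, where $N$ is now given by Lemma~\ref{lem:hedge} for $\mathcal P$. The sender's initial state is its message. The receiver's profile in run $j$ is given by~\eqref{p0}, with $r_j$ chosen by Lemma~\ref{lem:hedge} for $\ell_j(\{w,w'\})=(S_w^{(j)}+S_{w'}^{(j)})/2$.

\head{Decoding}
In $\Pi_K$, the receiver projects its observation onto the unit ball, obtaining $y$, and sets $S_a=\|y-x_a\|^2$. In $\Pi_l$ with $l<K$, it sets
\[
S_a=\min_{z\in\Zc_l}\frac1N\sum_{j=1}^N\ell_{a,j}(z).
\]
In the complete protocol, it sets $S_w=\frac1N\sum_jS_w^{(j)}$.

\head{Analysis of the scores}
Projection onto the unit ball does not increase the distance to a unit vector. Hence, if the sender records $z$ in $\Pi_l$, the noise energy in that transmission is at least the first term of $\ell_{a,j}(z)$. By downward induction on $l$, the score of the sender's true state is at most the noise energy of $\Pi_l$. This gives property (a) of Theorem~\ref{thm:det}.

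For $c\in\Cc_l$, let
\[
V_l(c)=\min_f\Bigl\{1-\|\Es_f\, x_A\|^2+\frac1{2K}\sum_{i=l}^{K-1}\Es_f\|z_i-b_i\|^2\Bigr\},
\]
where $f\in\Cc_K$ ranges over the descendants of $c$. We claim that the scores of $\Pi_l$ always satisfy
\begin{equation}
\Es_cS_A\ge V_l(c)-3\eps(K-l). \label{ind}
\end{equation}
For $l=K$ this is~\eqref{var}. For $l<K$, we use Lemma~\ref{lem:hedge}, the inequality $(s-\eps)_+^2\ge s^2-4\eps$ for $0\le s\le2$, and the induction hypothesis to obtain
\begin{align*}
\Es_cS_A&\ge\frac1N\sum_j\sum_{a,z}c^{(j)}(a,z)\,\ell_{a,j}(z)-\eps\\
&\ge\frac1N\sum_j\Bigl(\frac1{2K}\Es_{c^{(j)}}\|z_l-b_l\|^2+V_{l+1}(c^{(j)})\Bigr)-3\eps(K-l).
\end{align*}
Each $c^{(j)}$ is of the form~\eqref{child}, so each summand is at least $V_l(c)$. This proves~\eqref{ind}.

Proposition~\ref{prop} gives $V_0\ge1-6/\sqrt T$. A last application of Lemma~\ref{lem:hedge} now yields
\[
\min_{w\ne w'}\frac{S_w+S_{w'}}2\ge1-\frac6{\sqrt T}-(3K+1)\eps .
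\]
Choosing $T$ large and then $\eps$ small gives property (b), and Theorem~\ref{thm:det} follows.

\head{Analysis of the probability of error}
Let $F'=\min\{F,P/2\}$ and $0<\delta<1$. Run the protocol of Theorem~\ref{thm:det} at scale $2F'$ and multiply its scores by $2F'$ (omit this part if $F=0$). Then send a vertex $s_w$ of a centered regular simplex with $\|s_w\|^2=P-2F'$, and add $\|y-s_w\|^2$ to the score of $w$, where $y$ is the new observation. Property (a) still holds. Since $\|s_w-s_{w'}\|^2=2M(P-2F')/(M-1)$, any two scores have average at least
\[
\Gamma:=2F'(1-\delta)+\frac{M}{2(M-1)}(P-2F').
\]
The combined protocol has energies $P$ and $F'$. It uses a number $D$ of real symbols that does not depend on $n$.

For $n\ge D$, run it at scale $n$, give each symbol its own time index, and send zero otherwise. Declare a message with the least score. An error implies that the true message has score at least $\Gamma$, and hence that the noise energy is at least $n\Gamma$. The Chernoff bound
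\begin{equation}
\Ps\{\chi_D^2\ge s\}\le\delta^{-D/2}e^{-(1-\delta)s/2} \label{chi}
\end{equation}
gives $E_M(F)\ge(1-\delta)\Gamma/2$. Letting $\delta\to0$ proves the lower bound in Theorem~\ref{thm:fixed}.

To reach positive rates, we concatenate. Let $M\ge3$ and $n'=\lfloor\theta n\rfloor$, where $\theta>0$ satisfies $\theta D\le1$ and $\theta D\ln(1/\delta)\le\delta$. By the Gilbert--Varshamov bound, there is a code in $[1:M]^{n'}$ with minimum Hamming distance at least $(1-2/M)n'$ and at least $e^{R_Mn'}$ codewords, where $R_M>0$. Send each letter with the combined protocol at scale $n/n'$, and let the score of a codeword be $n/n'$ times the sum of the scores of its letters.

The true codeword's score is at most the total noise energy. Because scores are nonnegative, any two codewords have average score at least $(1-2/M)n\Gamma$. By~\eqref{chi} with $Dn'$ degrees of freedom, least-score decoding has error probability at most
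\[
\exp\Bigl(-\frac n2\bigl((1-\delta)(1-2/M)\Gamma-\delta\bigr)\Bigr)
\]
for every codeword, in this code and in each of its subcodes. This covers all rates $R<\theta R_M$, and all subexponential message sets. Letting $\delta\to0$ and $M\to\infty$ proves the lower bounds in Theorem~\ref{thm:zero}.

\section{Design of the Feedback and Forward Signals}

\subsection{Background}
Two examples show what Proposition~\ref{prop} demands. Suppose that states which hear nothing ($z_l=0$) send mutually orthogonal signals. If two such states have weight $1/2$ each, both main terms of~\eqref{main} equal $1/2$. If one state of weight $1/2$ hears perfectly and many light states hear nothing, both are close to $1/4$. There is no slack in either case, so states must respond even to faint feedback. But noise can imitate faint feedback, and it can thereby push many states in the same wrong direction.

The design has three elements. First, the receiver spends part of its energy opposing the average false feedback, which makes it expensive to mislead a heavy state. Second, each state transmits against the directions of the other states, and it ignores faint feedback when it has stronger evidence for a profile that asks little of it. Third, the sender uses the later stages to learn how strongly the other states responded, so that their directions are not overcancelled.

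\subsection{Feedback Signals}
Consider stage $t$, and let $c\in\Cc_{tT}$ be the profile at its start. At step $l$ of the stage, the feedback signal is
\[
b_l=\sqrt{1-\|\xi_l\|^2}\;e_c+\xi_l .
\]
Here $\xi_{tT}=0$, and $\xi_{l+1}$ is the projection of $\xi_l-\bar z_l/\sqrt T$ onto $\{\xi:\xi\perp e_c,\ \|\xi\|\le1\}$, where $\bar z_l$ is the mean of $z_l$ under the profile in $\Cc_{l+1}$. Thus $b_l$ is a unit vector determined by the profile in $\Cc_l$. The recursion restarts in each stage.

For a state that includes the records of stage $t$, let
\[
v^\pm=\frac1T\sum_{l=tT}^{(t+1)T-1}(\pm z_l)_+ .
\]
Its \emph{evidence} $v$ is the projection of $v^+$ onto $\{v\ge0:\sum_{c'}v_{c'}\le1\}$. This projection subtracts a common nonnegative constant from the coordinates and takes positive parts. So $v\le v^+$, and also $\|v-e_c\|\le\|v^+-e_c\|$. Let $v_{-c}$ denote $v$ with coordinate $c$ set to zero.

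Given $f\in\Cc_K$ and $a\in\Ac_K$, let $p_t\le1/2$ be the probability under $f$ of the ancestor of $a$ in $\Ac_{tT}$. Then $p_{t+1}\le p_t$. Define
\[
J_t(f)=\frac1{2T}\sum_{l=tT}^{(t+1)T-1}\Es_f\|z_l-b_l\|^2,\qquad
\phi(p,s)=\max_{0\le m\le1/2}2pm\bigl(s-(1-p)m\bigr).
\]
The function $\phi$ is nonnegative and nondecreasing in $s$.

\begin{lemma}\label{lem:servo}
For every $f\in\Cc_K$ with ancestor $c\in\Cc_{tT}$,
\[
J_t(f)\ge\Es_f\Bigl[\frac12\|v-e_c\|^2+\phi(p_t,\|v_{-c}\|)\Bigr]-\Es_f[p_t-p_{t+1}]-\frac1{\sqrt T}.
\]
\end{lemma}

\begin{IEEEproof}
Let $\eta\ge0$ satisfy $\eta\perp e_c$ and $\|\eta\|\le1$. Since $\|\bar z_l\|\le1$,
\[
\|\xi_{l+1}+\eta\|^2\le\|\xi_l+\eta\|^2-\frac2{\sqrt T}\langle\bar z_l,\xi_l+\eta\rangle+\frac1T .
\]
Summing over the stage gives $\sum_l\langle\bar z_l,\xi_l+\eta\rangle\le\sqrt T$. We also have $\frac1T\sum_l\|z_l\|^2\ge\|v^++v^-\|^2$ by Jensen's inequality, and $\langle z_l,b_l\rangle\le\langle z_l,e_c\rangle_++\langle z_l,\xi_l\rangle$. Therefore
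\begin{align}
J_t(f)+\frac1{\sqrt T}
&\ge\Es_f\Bigl[\frac12\|v^++v^-\|^2+\frac12-v_c^++\langle\eta,v^+-v^-\rangle\Bigr]\nonumber\\
&=\Es_f\Bigl[\frac12\|v^+-e_c\|^2+\langle\eta,v^+\rangle+\frac12\|v^-\|^2-\langle\eta-v^+,v^-\rangle\Bigr]\nonumber\\
&\ge\Es_f\Bigl[\frac12\|v-e_c\|^2+\langle\eta,v\rangle-\frac12\|(\eta-v)_+\|^2\Bigr]. \label{servo1}
\end{align}
The last step minimizes over $v^-\ge0$ and then replaces $v^+$ by $v$.

We now choose $\eta$. Let $a$ range over $\Ac_{(t+1)T}$, with probabilities $p_a$ under $f$ and evidence vectors $v(a)$. Put $s_a=\|v_{-c}(a)\|$. The maximum in $\phi(p_a,s_a)$ is attained at $m_a=\min\{1/2,\,s_a/(2(1-p_a))\}$. Take
\[
\eta=\sum_a\eta_a,\qquad \eta_a=2p_am_a\,v_{-c}(a)/s_a ,
\]
with $\eta_a=0$ if $s_a=0$. Then $\|\eta\|\le\sum_ap_a=1$ and
\[
p_a\phi(p_a,s_a)=p_a\langle\eta_a,v(a)\rangle-\tfrac12(1-p_a)\|\eta_a\|^2 .
\]
Moreover $p_av(a)\ge(1-p_a)\eta_a$ and $v(a)\ge\eta_a$, so that $(\eta-v(a))_+\le\eta-\eta_a$. It follows that
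\begin{align*}
&\sum_ap_a\Bigl[\langle\eta,v(a)\rangle-\frac12\|(\eta-v(a))_+\|^2-\phi(p_a,s_a)\Bigr]\\
&\quad\ge\sum_a\Bigl[(1-p_a)\langle\eta-\eta_a,\eta_a\rangle-\frac{p_a}2\|\eta-\eta_a\|^2+\frac{1-p_a}2\|\eta_a\|^2\Bigr]
=\frac12\Bigl(\|\eta\|^2-\sum_a\|\eta_a\|^2\Bigr),
\end{align*}
which is nonnegative because all $\eta_a\ge0$. Hence the last two terms in~\eqref{servo1} have total mean at least $\Es_f\phi(p_{t+1},\|v_{-c}\|)$.

Finally, for $p,m\le1/2$ and $s\le1$, the derivative of $2pm(s-(1-p)m)$ in $p$ is at most $1$. So $\phi(p_t,s)\le\phi(p_{t+1},s)+p_t-p_{t+1}$, and the lemma follows.
\end{IEEEproof}

\subsection{Forward Signals}
The left side of~\eqref{main} is linear in the Gram matrix of the vectors $x_a$, and the Gram matrices of unit vectors form a compact convex set. By the minimax theorem, it suffices to show that for every pmf $\mu$ on $\Cc_K$ there are unit vectors, \emph{possibly depending on $\mu$}, with
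\begin{equation}
\sum_f\mu(f)\|\Es_f\, x_A\|^2\le\sum_f\mu(f)\,\frac1T\sum_{t=0}^{T-1}J_t(f)+\frac6{\sqrt T}. \label{dual}
\end{equation}
Fix $\mu$. We construct one family of vectors for each stage $t$ and show that at least one family satisfies~\eqref{dual}.

\head{Choice of partners}
For each $p\in\Cc_0$ we fix numbers $\gamma_{ww'}\in[0,2]$ such that
\begin{equation}
\gamma_{ww}=0,\qquad\sum_{w'}\gamma_{ww'}p(w')=1,\qquad
p(w)\gamma_{ww'}p(w')\ \text{is symmetric in }w,w'. \label{gamma}
\end{equation}
To find them, split the messages into three groups, possibly empty, with weights $P_1,P_2,P_3\le1/2$. This can be done by merging the two lightest groups as long as at least four remain. Let $\gamma$ vanish within groups. For $\{i,j,k\}=\{1,2,3\}$ with $P_iP_j>0$, let $\gamma=(1/2-P_k)/(P_iP_j)$ between groups $i$ and $j$. This value is at most $2$ because $(1-2P_i)(1-2P_j)\ge0$. If a group has weight zero, the other two have weight $1/2$. For $w$ in such a group, let $\gamma_{ww'}=1$ for all $w'$ outside it. Let all remaining entries be zero. Then~\eqref{gamma} holds.

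Fix a stage $t$. Take orthonormal vectors $h_k$, $k\in\Ac_{tT}$, and use coordinates in this basis. For a later state $a$, let $k(a)$ be its ancestor in $\Ac_{tT}$. For each $c\in\Cc_{tT}$, define
\[
\pi_k^c(a)=\gamma_{ww'}\,c(k),\qquad\kappa_c(a)=2\sum_k\pi_k^c(a)\,c(k),
\]
where $w$ and $w'$ are the messages of $a$ and $k$, and $\gamma$ belongs to the ancestor of $c$ in $\Cc_0$. Then $\pi^c(a)$ is a pmf that vanishes at $k(a)$, and
\begin{equation}
0<\sum_k\pi_k^c(a)^2\le\kappa_c(a)\le1. \label{kappa}
\end{equation}

\head{Choice of amplitudes}
For a state with evidence $v$, and for each $c\in\Cc_{tT}$, put
\begin{equation}
G_c=\sum_{c'\ne c}(1-\kappa_{c'})v_{c'}^2,\qquad
\beta_c=\Bigl(\sqrt{\kappa_c}\,v_c-\frac{G_c}2\Bigr)_+,\qquad
\rho_c=\frac{\beta_c}{\sqrt{\kappa_c}},\qquad
\omega_c=\Bigl(\sum_{c'\ne c}\beta_{c'}^2\Bigr)^{1/2}. \label{amp}
\end{equation}
These depend only on the ancestor of the state in $\Ac_{(t+1)T}$. Since $\sum_cv_c\le1$,
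\begin{equation}
\sum_c\beta_c^2\le1,\qquad\omega_c\le1-v_c\le1-\rho_c . \label{simplex}
\end{equation}

Let $d\in\Cc_{(t+1)T}$ be a descendant of $c$. For factors $\tau_k\in[0,1]$, define
\[
g^d(a)=\rho_c(a)\sum_k\tau_k\pi_k^c(a)h_k,\qquad
\lambda^d(a)=\bigl(1-\omega_c(a)^2-\|g^d(a)\|^2\bigr)^{1/2},\qquad
O_k=\Es_d[\rho_c\pi_k^c].
\]
By~\eqref{kappa}, $\|g^d(a)\|\le\beta_c(a)$, so $\lambda^d$ is well defined and continuous in $\tau$. By Brouwer's fixed point theorem we may choose $\tau$, depending on $d$, so that
\begin{equation}
\tau_k=\min\bigl\{1,\ \Es_d[\lambda^d\one\{k(A)=k\}]/O_k\bigr\}\quad\text{for all }k, \label{tau}
\end{equation}
with $\tau_k=1$ when $O_k=0$. This choice prevents the direction $h_k$ from being overcancelled.

\head{The signals}
Draw $f$ from $\mu$ and then $A$ from $f$. For a profile $c$ of any level, let $q_c(a)$ be the conditional probability, given $A=a$, that $c$ is an ancestor of $f$. For $c\in\Cc_{tT}$, let the \emph{guess} $\hat d(c,a)$ be a descendant of $c$ in $\Cc_{(t+1)T}$ that maximizes $q_d(a)$. If $a$ has probability zero, the guesses are arbitrary. Define
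\begin{equation}
g_k(a)=\Bigl(\sum_{c\in\Cc_{tT}}g_k^{\hat d(c,a)}(a)^2\Bigr)^{1/2},\qquad
x_a=\sqrt{1-\|g(a)\|^2}\;h_{k(a)}-g(a). \label{signal}
\end{equation}
This is a unit vector, because $\|g(a)\|\le1$ by~\eqref{simplex} and $g(a)\perp h_{k(a)}$.

\head{Analysis of the signals}
Fix $f\in\Cc_K$, with ancestors $c\in\Cc_{tT}$ and $d\in\Cc_{(t+1)T}$. Let $\tilde g$ and $\tilde x$ be given by~\eqref{signal} with the single guess $\hat d(c,a)$ replaced by the correct value $d$.

\begin{lemma}\label{lem:forward}
$\displaystyle\|\Es_f\,\tilde x_A\|^2\le\Es_f\Bigl[\frac12\|v-e_c\|^2+\phi(p_t,\|v_{-c}\|)\Bigr].$
\end{lemma}

\begin{IEEEproof}
Write $\Es$ for $\Es_f$, put $\sigma=2p_t\le1$, and drop the subscript $c$ from $\kappa,G,\beta,\rho,\omega$. Let $(A,B)$ be a pair of states with joint pmf $f(a)\gamma_{ww'}f(b)$, where $w$ and $w'$ are their messages. By~\eqref{gamma}, this pmf is symmetric and has marginals $f$. Given $k(A)$, the states $A$ and $B$ are independent. Using subscripts to indicate the state, we have
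\begin{equation}
\kappa_A=\Es[\sigma_B\mid A],\qquad\Es\kappa=\Es\sigma,\qquad
O_k=\Es[\rho_B\one\{k(A)=k\}]. \label{sym}
\end{equation}

\emph{Step 1: Separating the response to false evidence.}
Let $\Delta=\tilde g-g^d\ge0$ and $\tilde\lambda=(1-\|\tilde g\|^2)^{1/2}$. Then
\[
\|\Delta\|^2\le\|\tilde g\|^2-\|g^d\|^2\le\omega^2,
\]
and hence $\tilde\lambda\ge\lambda^d$. Define
\[
\zeta=-\Delta+\one\{\tau_{k(a)}<1\}(\tilde\lambda-\lambda^d)h_{k(a)},\qquad
r=\|\zeta\|,\qquad y=\Es[\tilde x-\zeta].
\]
We have $r^2\le\|\Delta\|^2+\tilde\lambda^2-(\lambda^d)^2\le\omega^2$. With~\eqref{simplex}, this gives
\begin{equation}
r\le\omega\le1-v_c\le1-\rho. \label{r}
\end{equation}
If $\tau_k<1$, then $y_k=0$ by~\eqref{tau}. If $\tau_k=1$, then
$y_k=\Es[\tilde\lambda\one\{k(A)=k\}]-O_k\ge0$, and $\tilde\lambda\le\sqrt{1-r^2}$ on $\{k(A)=k\}$. Thus $\langle\zeta,y\rangle\le0$ for every state, so
\[
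\|\Es\tilde x\|^2\le\|y\|^2+\bar r^2,\qquad\text{where }\bar r=\Es r .
\]
For $s,s'\in[0,1]$ we have $s-s'\le s(1-s')$. By~\eqref{sym}, in both cases above,
\[
0\le y_k\le\Es\Bigl[\sqrt{1-r_A^2}\,(1-\rho_B)\one\{k(A)=k\}\Bigr].
\]
The Cauchy--Schwarz inequality gives $\|y\|^2\le\frac12\Es[\sigma_A(1-r_A^2)(1-\rho_B)^2]$. Using~\eqref{sym} and~\eqref{r}, we conclude that
\begin{equation}
\|\Es\tilde x\|^2\le\frac12\Es[\kappa(1-\rho)^2]-\frac12\Es[\sigma_Ar_A^2r_B^2]+\bar r^2. \label{step1}
\end{equation}

\emph{Step 2: A bound for each state.}
Let
\[
L=\frac12\|v-e_c\|^2+\phi(p_t,\|v_{-c}\|)-\frac12\kappa(1-\rho)^2 .
\]
We claim that for every $m\in[0,1/2]$,
\begin{equation}
L\ge2mr-(1+\kappa-\sigma)m^2+2m(1-\kappa)\bigl(r-\tfrac12\bigr)_+^2. \label{step2}
\end{equation}
The numbers $\sqrt\kappa(1-\rho)$ and $\sqrt\kappa(1-v_c)$ lie in $[0,1]$ and differ by at most $G/2$. Hence $\kappa(1-\rho)^2\le\kappa(1-v_c)^2+G$. Put
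$\omega_0^2=\|v_{-c}\|^2-G=\sum_{c'\ne c}\kappa_{c'}v_{c'}^2$. Then
\begin{equation}
L\ge\frac12(1-\kappa)(1-v_c)^2+\frac12\omega_0^2+\phi(p_t,\omega_0)\ge0. \label{L}
\end{equation}
This proves~\eqref{step2} when $r=0$.

Suppose that $r>0$. Then $\omega>0$, so $\beta_{c'}>0$ for some $c'\ne c$. For every such $c'$, \eqref{amp} gives
\[
\sqrt{\kappa_{c'}}\,v_{c'}=\beta_{c'}+G_{c'}/2\ge\beta_{c'}+(1-\kappa)v_c^2/2 .
\]
Squaring, summing, and using $\sum_{c'\ne c}\beta_{c'}\ge\omega\ge r$, we obtain $\omega_0\ge r+(1-\kappa)v_c^2/2$. Next, add the inequalities
\[
\phi(p_t,\omega_0)\ge\sigma m\omega_0-\tfrac12\sigma(2-\sigma)m^2,\qquad
\tfrac12\omega_0^2\ge(2-\sigma)m\omega_0-\tfrac12(2-\sigma)^2m^2
\]
and substitute into~\eqref{L}. Since $m\le1/2$, the result is
\[
L\ge2mr-(2-\sigma)m^2+(1-\kappa)\,m\bigl(v_c^2+(1-v_c)^2\bigr).
\]
By~\eqref{r},
\[
v_c^2+(1-v_c)^2=\tfrac12+2\bigl(v_c-\tfrac12\bigr)^2\ge m+2\bigl(r-\tfrac12\bigr)_+^2 ,
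\]
and~\eqref{step2} follows.

\emph{Step 3: Averaging.}
By~\eqref{step1}, it remains to prove
\begin{equation}
\Es L+\frac12\Es[\sigma_Ar_A^2r_B^2]\ge\bar r^2. \label{goal}
\end{equation}
From~\eqref{step2} and~\eqref{sym},
\[
\Es L\ge2m\bar r-m^2+2m\,\Es\Bigl[(1-\sigma_B)\bigl(r_A-\tfrac12\bigr)_+^2\Bigr].
\]
If $\bar r\le1/2$, the choice $m=\bar r$ gives~\eqref{goal}.

If $\bar r>1/2$, take $m=1/2$ and put $H=(r_A+r_B-1)_+$. Then
\[
r_Ar_B\ge H,\qquad
\bigl(r_A-\tfrac12\bigr)_+^2+\bigl(r_B-\tfrac12\bigr)_+^2\ge\tfrac12H^2,\qquad
\Es H\ge2\bar r-1 .
\]
Symmetrizing in $A$ and $B$, we find that the left side of~\eqref{goal} is at least
\[
\bar r-\frac14+\frac14\Es\bigl[(1-\max\{\sigma_A,\sigma_B\}+\sigma_A+\sigma_B)H^2\bigr]
\ge\bar r-\frac14+\frac{(2\bar r-1)^2}4=\bar r^2 .
\]
This proves~\eqref{goal} and the lemma.
\end{IEEEproof}

It remains to account for wrong guesses. The vectors $g^d$ and $g^{\hat d(c,a)}$ are nonnegative and have norm at most $\beta_c\le v_c$. Therefore $\|g-\tilde g\|^2\le2v_c^2$ and $\bigl|\|g\|^2-\|\tilde g\|^2\bigr|\le v_c^2$, which give $\|x_a-\tilde x_a\|\le2v_c$. The means of $x$ and $\tilde x$ have norm at most one, so
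\begin{equation}
\|\Es_f\, x_A\|^2\le\|\Es_f\,\tilde x_A\|^2+4\,\Es_f\bigl[v_c\one\{\hat d(c,A)\ne d\}\bigr]. \label{guess}
\end{equation}

Let $\Es_\mu$ denote expectation over both $f$ and $A$, and put
\[
Q_t=\Es_\mu\sum_{c\in\Cc_{tT}}q_c(A)^2\in[0,1].
\]
For each $c\in\Cc_{tT}$, let $\eps_c=q_c-\max_dq_d$, where $d$ ranges over the descendants of $c$ in $\Cc_{(t+1)T}$. Since $q_c=\sum_dq_d$,
\[
\eps_c^2\le q_c\eps_c\le q_c^2-\sum_dq_d^2 .
\]
Conditioning on $A$ shows that the $\mu$-average of the last expectation in~\eqref{guess} equals $\Es_\mu\sum_cv_c\eps_c$. As $\|v\|\le1$, this is at most $\sqrt{Q_t-Q_{t+1}}$ by the Cauchy--Schwarz inequality.

Combining this with Lemmas~\ref{lem:servo} and~\ref{lem:forward}, we see that the family built from stage $t$ satisfies
\[
\sum_f\mu(f)\|\Es_f\, x_A\|^2\le\sum_f\mu(f)J_t(f)+\frac1{\sqrt T}+\Es_\mu[p_t-p_{t+1}]+4\sqrt{Q_t-Q_{t+1}}.
\]
Both differences telescope in $t$. By concavity of the square root, the last three terms have average over $t$ at most $1/\sqrt T+1/(2T)+4/\sqrt T\le6/\sqrt T$. Hence some stage satisfies~\eqref{dual}, and Proposition~\ref{prop} is proved.

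\begin{remark}
The pmf $\mu$ and the guesses appear only in the proof. The minimax theorem gives a single family $\{x_a\}$ that satisfies~\eqref{main} for all profiles, and the sender needs only its own state to use it.
\end{remark}

\section{Discussion}
The two terms in Theorem~\ref{thm:zero} correspond to two error events. In the first, the forward noise moves the output halfway to the signal of another message, which costs at most $P/2$. In the second, the backward noise cancels the feedback at cost $F/2$, and the resulting code without feedback fails at cost $P/4$. The theorem says that a code can be designed so that no partial, one-sided, or misleading corruption of the feedback is more damaging than these two events.

Theorem~\ref{thm:det} can also be read as a result on adversarial noise. With total signal energy $3/2$, it corrects all noise of energy less than $1-\delta$. The ratio approaches $2/3$, whereas one-way codes with many messages are limited to $1/2$. Related questions for binary alphabets are studied in~\cite{GKZ} and~\cite{EKSZ}.

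Several problems are not settled here. For fixed $M\ge3$ and $0<F<P/2$, the bounds of Theorem~\ref{thm:fixed} differ, by at most $F/(2(M-1))$. At positive rates, we determine only the limit of $E(R,F)$ as $R\to0$. Finally, the length of the inner protocol is independent of $n$ but grows extremely fast with $1/\delta$, and its forward signals come from an existence argument. A short explicit scheme that works at $F=P/2$ would be of interest.

\appendix[Proof of the Upper Bounds]
Fix a code and $M$ of its messages. Let $\Ps_w$ be the law of $(Y^n,\Yt^n)$ given $W=w$, and write $x(w)=(x_i(w,\Yt^{i-1}))_{i\le n}$ and $u=(u_i(Y^i))_{i\le n}$. Each $\Ps_w$ has a positive density, so the constraints~\eqref{peak} hold Lebesgue almost everywhere.

For $w\ne w'$, let $\Qs$ be the law under which
\[
Y_i=\tfrac12\bigl(x_i(w,\Yt^{i-1})+x_i(w',\Yt^{i-1})\bigr)+N_i,\qquad\Yt_i=\tilde N_i ,
\]
where $N_1,\tilde N_1,N_2,\tilde N_2,\ldots$ are independent $\mathrm N(0,1)$. Then
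\begin{equation}
\ln\frac{d\Qs}{d\Ps_w}=\frac18\|x(w)-x(w')\|^2+\frac12\|u\|^2
+\frac12\langle x(w')-x(w),N\rangle-\langle u,\tilde N\rangle, \label{llr}
\end{equation}
and the same holds with $w$ and $w'$ exchanged. The last two terms together form a martingale sum with variance at most $n(P+F)$.

Among any $M$ vectors of energy at most $nP$, two have squared distance at most $2MnP/(M-1)$. The law of $\Yt^n$ under $\Qs$ does not depend on the pair. So we may choose $w,w'$ such that $x(w)$ and $x(w')$ are this close with $\Qs$-probability at least $2/M^2$. By Chebyshev's inequality, there is an event of $\Qs$-probability at least $1/M^2$ on which both log-likelihood ratios are at most
\[
\Lambda=n\Bigl(\frac{MP}{4(M-1)}+\frac F2\Bigr)+M\sqrt{2n(P+F)}.
\]
The decision cannot equal both $w$ and $w'$, and hence
\[
\Ps_w\{\hat W\ne w\}+\Ps_{w'}\{\hat W\ne w'\}\ge M^{-2}e^{-\Lambda}.
\]
This proves $E_M(F)\le MP/(4(M-1))+F/2$.

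For the bound $P/2$, which is classical~\cite{Pinsker},~\cite{SWWZ}, take any pair and let $\Yt_i=u_i(Y^i)+\tilde N_i$ under $\Qs$. The terms containing $u$ disappear from~\eqref{llr}. Since $\frac18\|x(w)-x(w')\|^2\le nP/2$, the same argument applies. This completes the proof of Theorem~\ref{thm:fixed}.

If a code has more than $M$ messages, apply the argument to the $M$ messages with the smallest conditional error probabilities. Their average error probability is at most that of the code. Thus the upper bound of Theorem~\ref{thm:fixed}, for every fixed $M$, applies to every sequence of codes whose number of messages tends to infinity. Letting $M\to\infty$ completes the proof of Theorem~\ref{thm:zero}.

\end{document}
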